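\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{\it Remark}
\newcommand{\Pf}{\noindent{\it Proof}.- }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\SU}{\mbox{\sl SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\LARGE\rm Special almost Hermitian torsion\\ from exterior derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

{\footnotesize\noindent
{\bf Abstract.} We give a short proof of Mart\'{\i}n Cabrera's theorem that the
intrinsic torsion of an $\SU(n)$-structure is determined by the exterior derivatives
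of the K\"ahler form and of the complex volume form, and that for $n\ge4$ the real
part of the latter is enough. The proof consists of three evaluations of these
derivatives and is the same for every $n$. It also leads to one closed formula for
the whole torsion and to the corresponding theorem for almost hyperhermitian
manifolds.\par}

\section{Introduction}

The groups $G\subseteq{\sl SO}(m)$ in Berger's holonomy list \cite{Be} define
interesting geometries even when the Levi-Civita connection $\nabla$ fails to
preserve the $G$-structure. This failure is measured by the intrinsic torsion, a
section of $T^*M\otimes\mathfrak g^\perp$. For $G={\sl U}(n)$, Gray and Hervella
\cite{GH} split it into four components ${\cal W}_1,\dots,{\cal W}_4$, of which the
exterior derivative of the K\"ahler form $\omega$ detects only three.

An $\SU(n)$-structure also has a complex volume form $\Psi=\psi_+ + i\psi_-$, and its
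torsion has a fifth component ${\cal W}_5$. The main theorem of Mart\'{\i}n Cabrera
\cite{MC} says that exterior derivatives now detect everything: {\it the forms
$d\omega$, $d\psi_+$ and $d\psi_-$ determine the intrinsic torsion, and for $n\geq4$
either of the last two may be omitted}. The case $n=3$ is due to Chiossi and Salamon
\cite{CS}. For general $n$, Gauntlett, Martelli and Waldram \cite[\S2]{GMW} had
listed, without derivation, which component of $d\omega$ or $d\Psi$ carries each
${\cal W}_i$. A recent account of the torsion in terms of covariant derivatives is
given in \cite[\S2.3]{FFLMS}. The proof in \cite{MC} starts from the Gray--Hervella
decomposition and follows each irreducible module into $\nabla\psi_\pm$ and then into
$d\psi_\pm$, with the help of Schur's Lemma. It treats $n\ge4$, $n=3$, $n=2$ and
$n=1$ separately.

Here the torsion is not decomposed into irreducible modules. We evaluate $d\omega$
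once and $d\Psi$ twice on complex vectors, and the three resulting equations form a
triangular system for the torsion. The complete proof is Lemma~\ref{three} together
with the few lines after Theorem~\ref{main}. It uses only the definition of intrinsic
torsion and the fact that $d$ is the alternation of $\nabla$.

The closest argument we know goes through the Nijenhuis tensor. One recovers this
tensor from the $(n-1,2)$-part of $d\Psi$, as in Hitchin's integrability arguments
\cite{Hi1,Hi2}. One then invokes the classical formula for $\nabla\omega$ in terms of
$d\omega$ and the Nijenhuis tensor \cite[Ch.~IX, \S4]{KN}, after which ${\cal W}_5$
remains to be found. Our first two equations are forms of those two classical facts,
and we claim no novelty for the facts themselves or for the use of types, which is
also in \cite{CS,GMW}. The saving is that the detour through Lie brackets and the
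Nijenhuis tensor disappears: on the right vectors, each equation is read directly
from the alternation formula. The equations also combine into a single expression for
the torsion (Theorem~\ref{closed}), of which we know no earlier appearance.

Section 2 contains the proof, followed by the explicit formulas. Section 3 shows by
examples that the bound $n\ge4$ is sharp. In Section 4 the same lemma gives the
result of \cite{MC} on almost hyperhermitian manifolds.

\section{Special almost Hermitian manifolds}

Let $M$ be a {\it special almost Hermitian} $2n$-manifold, $n\ge1$. Thus $M$ has a
metric $\la\cdot,\cdot\ra$, an orthogonal almost complex structure $I$ with K\"ahler
form $\omega(V,W)=\la V,IW\ra$, and an $(n,0)$-form $\Psi=\psi_++i\psi_-$ such that
$\Psi(e_1,\dots,e_n)=1$ for some orthonormal basis
$e_1,\dots,e_n,Ie_1,\dots,Ie_n$ at each point.

All tensors, including the metric, are extended complex {\it multilinearly}. The
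eigenspaces $T^{1,0}$ and $T^{0,1}$ of $I$, for the eigenvalues $i$ and $-i$, are
then isotropic and dual to each other. The vectors $u_a=(e_a-iIe_a)/\sqrt2$ form a
basis of $T^{1,0}$, with $\la u_a,\bar u_b\ra=\delta_{ab}$ and
$\Psi(u_1,\dots,u_n)=2^{n/2}$. {\it Throughout, $Y$ and $Z$ denote vectors in
$T^{0,1}$}, while $X,V,W$ are arbitrary. The interior product is written $\ip$.

The {\it intrinsic torsion} is the unique section $\tau$ of $T^*M\otimes\su(n)^\perp$
such that $\overline\nabla=\nabla+\tau$ preserves the metric, $I$ and $\Psi$
\cite{Sa}. Since $\su(n)^\perp=\mathbb RI+\mathfrak u(n)^\perp$, we can write, in the
notation of \cite{MC},
$$
\tau_X=I\eta(X)\,I+\xi_X .
$$
Here $\eta$ is a real one-form, $I\eta=-\eta\circ I$, and $\xi$ is a real tensor such
that $\xi_X$ is skew-symmetric and anticommutes with $I$. In particular, $\xi_X$
interchanges $T^{1,0}$ and $T^{0,1}$.

A $\overline\nabla$-parallel form $\varphi$ satisfies
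$(\nabla_X\varphi)(X_1,\dots,X_p)=\sum_k\varphi(X_1,\dots,\tau_XX_k,\dots,X_p)$.
For $\omega$ and $\Psi$ this gives
\begin{equation}\label{nabla}
(\nabla_X\omega)(V,W)=2\la\xi_XV,IW\ra,\qquad
(\nabla_Y\Psi)(u_1,\dots,u_n)=-2^{n/2}\,n\,\eta(Y),
\end{equation}
where we have used $I\eta(Y)=i\eta(Y)$ and $\xi_Yu_a\in T^{0,1}$. Next, let $\Phi$ be
any $(p,0)$-form, $p\geq1$, and extend $Z$ to a section of $T^{0,1}$. Differentiating
$Z\ip\Phi=0$, and noting that $\overline\nabla_XZ$ and $IZ$ lie in $T^{0,1}$, we get
\begin{equation}\label{hook}
Z\ip\nabla_X\Phi=-(\nabla_XZ)\ip\Phi=(\xi_XZ)\ip\Phi .
\end{equation}

\begin{lemma}\label{three}
Put $N(Y,Z)=\xi_YZ-\xi_ZY\in T^{1,0}$. Then
\begin{enumerate}
\item[{\rm(i)}] $d\Phi(Y,Z,\dots)=N(Y,Z)\ip\Phi$ for every $(p,0)$-form $\Phi$,
$p\ge1$;
\item[{\rm(ii)}] $\frac i2\,d\omega(X,Y,Z)=\la\xi_XY,Z\ra+\la X,N(Y,Z)\ra$;
\item[{\rm(iii)}] $-2^{-n/2}\,d\Psi(Y,u_1,\dots,u_n)
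=n\,\eta(Y)+\sum_a\la\xi_{u_a}Y,\bar u_a\ra$.
\end{enumerate}
\end{lemma}
\Pf We use
$d\varphi(X_0,\dots,X_p)=\sum_k(-1)^k(\nabla_{X_k}\varphi)(X_0,\dots,\widehat{X_k},\dots,X_p)$.

For (i). By (\ref{hook}), the first two terms give $N(Y,Z)\ip\Phi$. The others have
both $Y$ and $Z$ among the arguments of $\nabla_{X_k}\Phi$, so they vanish, again by
(\ref{hook}).

For (ii). By (\ref{nabla}),
$d\omega(X,Y,Z)=2\la\xi_XY,IZ\ra+2\la N(Y,Z),IX\ra$. Now use $IZ=-iZ$ and
$\la N,IX\ra=-\la IN,X\ra=-i\la N,X\ra$.

For (iii). The term $k=0$ is given by (\ref{nabla}). By (\ref{hook}), the term $k=a$
is
$$
-\Psi(u_1,\dots,u_{a-1},\xi_{u_a}Y,u_{a+1},\dots,u_n)
=-2^{n/2}\la\xi_{u_a}Y,\bar u_a\ra .
$$
\qed

\begin{theorem}[Mart\'{\i}n Cabrera \cite{MC}]\label{main}
For every $n\ge1$, the intrinsic torsion of an $\SU(n)$-structure at a point, and
hence $\nabla\omega$ and $\nabla\Psi$, is a universal linear function of $d\omega$,
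$d\psi_+$ and $d\psi_-$ at that point. For $n\ge4$, it is such a function of
$d\omega$ and $d\psi_+$ alone, and also of $d\omega$ and $d\psi_-$ alone.
\end{theorem}
\Pf We solve the equations of Lemma~\ref{three} in order. The map $V\mapsto V\ip\Psi$
is injective on $T^{1,0}$, so (i) with $\Phi=\Psi$ gives $N$. Then (ii) gives
$\la\xi_XY,Z\ra$ for all $Z$, and therefore the vector $\xi_XY\in T^{1,0}$. Then
(iii) gives $\eta(Y)$. Since $\xi$ and $\eta$ are real, conjugation gives their
remaining values.

By (i), $d\Psi$ vanishes when three of its arguments lie in $T^{0,1}$, so it has only
the types $(n,1)$ and $(n-1,2)$. Hence $d\overline\Psi$ has only the types $(1,n)$
and $(2,n-1)$. For $n\ge4$ these four types are distinct. Thus $d\Psi$ is the part of
type $(n,1)+(n-1,2)$ of $2d\psi_+=d\Psi+d\overline\Psi$, and also of
$2i\,d\psi_-=d\Psi-d\overline\Psi$. \qed

\begin{remark}\label{classes}{\rm
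The lemma also locates the Gray--Hervella components. In complex terms
\cite{FFS}, the restriction of $\la\xi_XY,Z\ra$ to $X\in T^{1,0}$ is the
${\cal W}_3+{\cal W}_4$-part of $\xi$, with trace ${\cal W}_4$. Its restriction to
$X\in T^{0,1}$ is the ${\cal W}_1+{\cal W}_2$-part, with cyclic sum ${\cal W}_1$.

For $X\in T^{1,0}$ the last term of (ii) vanishes, so ${\cal W}_3+{\cal W}_4$
corresponds to $(d\omega)^{1,2}$. For $X\in T^{0,1}$ the right side of (ii) is the
cyclic sum of $\la\xi_XY,Z\ra$, so ${\cal W}_1$ corresponds to $(d\omega)^{0,3}$.
This sum is also half the cyclic sum of $\la X,N(Y,Z)\ra$. Therefore
${\cal W}_1+{\cal W}_2$ corresponds to $N$, that is, to $(d\Psi)^{n-1,2}$.}
\end{remark}

The theorem is now proved, and the rest of this section makes the solution explicit.
On forms we use the bilinear scalar product for which the monomials in an orthonormal
coframe are orthonormal. It pairs type $(p,q)$ only with type $(q,p)$. In the basis
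$u_a$ one reads off
\begin{equation}\label{products}
\la\Psi,\overline\Psi\ra=2^n,\qquad
\la U\ip\Psi,X\ip\overline\Psi\ra=2^n\la U,X\ra,\qquad
\la b,\omega\ra=i\sum_a b(u_a,\bar u_a),
\end{equation}
for $U\in T^{1,0}$ and any two-form $b$. Define real one-forms $\sigma$ and $\mu$ by
$$
\sigma(X)=\la X\ip d\omega,\omega\ra,\qquad (d\Psi)^{n,1}=\mu\wedge\Psi .
$$

\begin{corollary}\label{eta}
The ${\cal W}_5$-part of the torsion is given by $n\eta=\frac12\sigma-\mu$. Moreover,
$\la X\ip d\Psi,\overline\Psi\ra=2^{n-1}\mu(X+iIX)$, and $\la X\ip d\Psi,\Psi\ra=0$
if $n\ge3$.
\end{corollary}
\Pf By Lemma~\ref{three}(ii) and (\ref{products}),
$$
\sum_a\la\xi_{u_a}Y,\bar u_a\ra=\frac i2\sum_a d\omega(u_a,Y,\bar u_a)
=-\frac12\sigma(Y).
$$
The left side of Lemma~\ref{three}(iii) is $-\mu(Y)$, so the first claim follows. The
other two hold because the $(n,0)$-part of $X\ip d\Psi$ is $\frac12\mu(X+iIX)\Psi$,
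and its $(0,n)$-part vanishes for $n\geq 3$. \qed

Taking real and imaginary parts gives the identities of \cite[Theorem~2.6]{MC}. To
compare notations, use $\sigma=-Id^*\omega$ and
$*(*\alpha\wedge\beta)(X)=-\la X\ip\alpha,\beta\ra$, for an $(n+1)$-form $\alpha$ and
an $n$-form $\beta$.

The other components are computed one at a time in \cite{MC}. They can all be given
at once, together with $\eta$. Identify $\tau_X$ with the two-form
$\la\tau_X\cdot,\cdot\ra$, and let $\pi$ be the orthogonal projection of two-forms
onto $\su(n)^\perp$. Write $(d\omega)_1$ for the part of $d\omega$ of type
$(3,0)+(0,3)$, and put
$$
H=d\omega-2(d\omega)_1,\qquad
R^\pm_X(V,W)=\la d\psi_\pm(V,W,\dots),X\ip\psi_\pm\ra .
$$

\begin{theorem}\label{closed}
For every $n\ge1$, the intrinsic torsion is
$$
\tau_X=\pi\Bigl(\tfrac12\,IX\ip H-2^{1-n}\bigl(R^+_X+R^-_X\bigr)\Bigr).
$$
If $n\ge4$, then $R^+=R^-$.
\end{theorem}
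\Pf Let $b_X$ be the argument of $\pi$. A real two-form lies in $\su(n)$ exactly when
it vanishes on $T^{0,1}\times T^{0,1}$ and is orthogonal to $\omega$. We check both
conditions for $\tau_X-b_X$, using
\begin{equation}\label{R}
2(R^+_X+R^-_X)(V,W)=\la d\Psi(V,W,\dots),X\ip\overline\Psi\ra
+\la d\overline\Psi(V,W,\dots),X\ip\Psi\ra .
\end{equation}

Take $(V,W)=(Y,Z)$. The last term of (\ref{R}) vanishes, since there are no forms of
type $(0,n+1)$. The other term is $2^n\la N(Y,Z),X\ra$, by Lemma~\ref{three}(i) and
(\ref{products}). Also $H(IX,Y,Z)=i\,d\omega(X,Y,Z)$, as one sees for $X$ of each
type. Hence Lemma~\ref{three}(ii) says that $b_X(Y,Z)=\la\xi_XY,Z\ra=\tau_X(Y,Z)$.

The one-form $X\mapsto\la\tau_X-b_X,\omega\ra$ is real, so it suffices to evaluate it
at $X=Y$. The last term of (\ref{R}) vanishes again, as $Y\ip\Psi=0$. The
$(n-1,0)$-part of $d\Psi(u_a,\bar u_a,\dots)$ is $-\mu(\bar u_a)\,u_a\ip\Psi$, so
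(\ref{products}) gives $\la R_Y^++R_Y^-,\omega\ra=-2^{n-1}i\mu(Y)$. The form
$Y\ip(d\omega)_1$ is orthogonal to $\omega$. Therefore, by Corollary~\ref{eta},
$$
\la b_Y,\omega\ra=-\tfrac i2\sigma(Y)+i\mu(Y)=-in\,\eta(Y)=-n\,I\eta(Y)
=\la\tau_Y,\omega\ra .
$$

Finally, on real vectors
$(R^+_X-R^-_X)(V,W)=\mathop{\rm Re}\la d\Psi(V,W,\dots),X\ip\Psi\ra$. Only components
of $d\Psi$ of type $(p,q)$ with $q\ge n-1$ contribute to this, and for $n\ge4$ there
are none. \qed

\section{Low dimensions}

Dimensions two, four and six needed no separate proof above. Their only peculiarity
is that $d\Psi$ and $d\overline\Psi$ share a type, so cancellation can occur in
$d\psi_+$. It is well known that this does happen; see \cite{TV} for six-dimensional
examples similar to the one below.

\begin{proposition}
For $n=1,2,3$, there is an $\SU(n)$-structure on $\mathbb R^{2n}$ with $d\omega=0$,
$d\psi_+=0$ and $d\psi_-\neq0$. Thus $d\omega$ and $d\psi_+$ do not determine the
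intrinsic torsion, and, replacing $\Psi$ by $i\Psi$, neither do $d\omega$ and
$d\psi_-$.
\end{proposition}
\Pf We give $(1,0)$-forms $\zeta_a$, declare their real and imaginary parts to be
orthonormal, and take $\Psi=\zeta_1\wedge\dots\wedge\zeta_n$. For $n=2,3$, put
$t=y_n$ and take the first $n$ of
$$
\zeta_1=e^tdx_1+ie^{-t}dy_1,\qquad \zeta_2=e^{-t}dx_2+ie^{t}dy_2,\qquad
\zeta_3=dx_3+i\,dy_3 .
$$
Then $\omega=\sum_a dy_a\wedge dx_a$ is closed and $\zeta_1\wedge\zeta_2=A+iB$, where
$$
A=dx_1\wedge dx_2-dy_1\wedge dy_2,\qquad
B=e^{2t}dx_1\wedge dy_2+e^{-2t}dy_1\wedge dx_2 .
$$

{\it Six dimensions.} The form $\psi_+=A\wedge dx_3-B\wedge dy_3$ is closed, and
$d\psi_-=dB\wedge dx_3\ne0$.

{\it Four dimensions.} The form $\psi_+=A$ is closed, and $d\psi_-=dB\neq0$.

{\it Two dimensions.} Take $\zeta_1=dx+ie^xdy$. \qed

\section{Almost hyperhermitian manifolds}

An {\it almost hyperhermitian} $4n$-manifold has a metric and orthogonal almost
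complex structures $I$, $J$ and $K=IJ=-JI$, with K\"ahler forms
$\omega_A=\la\cdot,A\,\cdot\ra$. Types will refer to $I$. The form
$\Phi=\omega_J+i\omega_K$ has type $(2,0)$, and a constant multiple of $\Phi^n$ is a
complex volume form, so Lemma~\ref{three} applies. The next result is
\cite[Theorem~4.1]{MC}. Explicit formulas of this kind are due to Mart\'{\i}n Cabrera
and Swann \cite[\S4]{MS}.

\begin{theorem}
On an almost hyperhermitian manifold, $d\omega_I$, $d\omega_J$ and $d\omega_K$
determine $\nabla\omega_I$, $\nabla\omega_J$ and $\nabla\omega_K$, and hence the
intrinsic torsion of the ${\sl Sp}(n)$-structure. Explicitly,
$$
(\nabla_X\omega_I)(Y,Z)=d\omega_I(X,Y,Z)+(d\omega_K-i\,d\omega_J)(JX,Y,Z).
$$
\end{theorem}
\Pf For $U\in T^{1,0}$ we have $KU=-iJU$, so $\Phi(JX,U)=2\la X,U\ra$. Hence
Lemma~\ref{three}(i) gives $d\Phi(JX,Y,Z)=-2\la X,N(Y,Z)\ra$. By (\ref{nabla}) and
Lemma~\ref{three}(ii),
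$$
(\nabla_X\omega_I)(Y,Z)=-2i\la\xi_XY,Z\ra=d\omega_I(X,Y,Z)-i\,d\Phi(JX,Y,Z),
$$
which is the stated formula. It determines $\nabla\omega_I$, because this tensor is
real and, by (\ref{nabla}), $\nabla_X\omega_I$ has no $(1,1)$-part. Cyclic
permutation of $I,J,K$ gives the other two derivatives. These three derivatives
determine the intrinsic torsion, since ${\sl Sp}(n)$ is the common stabiliser of the
three forms. \qed

In particular, if the three K\"ahler forms are closed, then they are parallel, which
is Hitchin's lemma \cite{Hi1}.

{\small
\begin{thebibliography}{99}

\bibitem{Be} M.~Berger, Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a
connexion affine et des vari\'et\'es riemanniennes, {\it Bull. Soc. Math. France}
{\bf 83} (1955), 279--330.

\bibitem{CS} S.~Chiossi and S.~Salamon, The intrinsic torsion of $SU(3)$ and $G_2$
structures, in {\it Differential Geometry, Valencia 2001}, World Scientific, 2002,
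115--133; arXiv:math/0202282.

\bibitem{FFLMS} D.~Fadel, U.~Fowdar, E.~Loubeau, A.~J.~Moreno and H.~N.~S\'a Earp,
Flows of geometric structures II, arXiv:2607.23231.

\bibitem{FFS} M.~Falcitelli, A.~Farinola and S.~Salamon, Almost-Hermitian geometry,
{\it Differential Geom. Appl.} {\bf 4} (1994), 259--282.

\bibitem{GMW} J.~P.~Gauntlett, D.~Martelli and D.~Waldram, Superstrings with
intrinsic torsion, {\it Phys. Rev. D} {\bf 69} (2004), 086002; arXiv:hep-th/0302158.

\bibitem{GH} A.~Gray and L.~M.~Hervella, The sixteen classes of almost Hermitian
manifolds and their linear invariants, {\it Ann. Mat. Pura Appl.} {\bf 123} (1980),
35--58.

\bibitem{Hi1} N.~J.~Hitchin, The self-duality equations on a Riemann surface,
{\it Proc. London Math. Soc.} {\bf 55} (1987), 59--126.

\bibitem{Hi2} N.~J.~Hitchin, The moduli space of special Lagrangian submanifolds,
{\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 25} (1997), 503--515.

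\bibitem{KN} S.~Kobayashi and K.~Nomizu, {\it Foundations of Differential Geometry},
Vol.~II, Interscience, 1969.

\bibitem{MC} F.~Mart\'{\i}n Cabrera, Special almost Hermitian geometry,
{\it J. Geom. Phys.} {\bf 55} (2005), 450--470; arXiv:math/0409167.

\bibitem{MS} F.~Mart\'{\i}n Cabrera and A.~Swann, The intrinsic torsion of almost
quaternion-Hermitian manifolds, {\it Ann. Inst. Fourier} {\bf 58} (2008), 1455--1497;
arXiv:0707.0939.

\bibitem{Sa} S.~Salamon, {\it Riemannian Geometry and Holonomy Groups}, Pitman
Research Notes in Mathematics 201, Longman, 1989.

\bibitem{TV} A.~Tomassini and L.~Vezzoni, On symplectic half-flat manifolds,
arXiv:math/0605788.

\end{thebibliography}}

\end{document}
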